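\documentclass[letterpaper,11pt]{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\def\Z{{\mathbf Z}}
\def\C{{\mathbf C}}
\def\A{{\mathbf A}}
\def\cD{\mathcal{D}}
\def\cJ{\mathcal{J}}
\def\cO{\mathcal{O}}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\fpt}{fpt}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[A short proof of the estimate for $F$-jumping numbers]
{A short proof of the Bernstein-Sato estimate for $F$-jumping numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Musta\c{t}\u{a} used the roots of the Bernstein-Sato polynomial to bound the
distance from a jumping number of a function $f$ on a smooth complex variety to
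the nearby $F$-jumping numbers of its reductions mod $p$. His proof depends on a
quantitative form of the Hara-Yoshida comparison theorem. We give a direct proof
of the full statement, which assumes no comparison between test ideals and
multiplier ideals and uses no vanishing theorem. In their place we use the fact
that a fixed power of $f$ annihilates the higher direct images of the sheaves of
logarithmic forms on a resolution.
\end{abstract}

\maketitle

\section{Introduction}

Consider a nonzero regular function $f$ on a smooth, irreducible complex variety
$X$ of dimension $n$. If $\pi\colon Y\to X$ is a log resolution of $f$ and $D$ is
the divisor of $f\circ\pi$, then the \emph{multiplier ideals} of $f$ are given by
\begin{equation}\label{eq_mult}
\cJ(f^{\alpha})\,\omega_X=\pi_*\omega_Y\big(-\lfloor\alpha D\rfloor\big)
\quad\text{for}\quad\alpha\geq 0.
\end{equation}
They decrease as $\alpha$ grows, and they change only at a discrete set of
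rational numbers, the \emph{jumping numbers} of $f$. The first of these is the
\emph{log canonical threshold} $\lct(f)$; see \cite[Chapter~9]{Lazarsfeld}. In
characteristic $p$, the corresponding objects are the \emph{test ideals}
$\tau(f^{\alpha})$ of \cite{HY}, the \emph{$F$-jumping numbers}, and the
\emph{$F$-pure threshold} $\fpt(f)$.

To relate the two theories, one chooses a model $(X_A,f_A)$ of $(X,f)$ over a
finitely generated subring $A\subseteq\C$. Each closed point $t\in\Spec(A)$ gives
a pair $(X_t,f_t)$ over a finite field $k(t)$, whose characteristic we denote by
$p_t$. Hara and Yoshida \cite{HY} proved that for fixed $\alpha$ and general $t$,
the ideal $\cJ(f^{\alpha})$ reduces to $\tau(f_t^{\alpha})$. Musta\c{t}\u{a} and
Zhang \cite[Theorem~B(i)]{MZ} sharpened this, showing that each jumping number is
approximated by $F$-jumping numbers with an error $O(1/p_t)$. Musta\c{t}\u{a}
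\cite{Mustata} then expressed the constant through the \emph{Bernstein-Sato
polynomial} $b_f$, the monic generator of the ideal of those $b\in\C[s]$ for which
$b(s)f^s\in\cD_X[s]\bullet f^{s+1}$. (This ideal is nonzero, see \cite{Bernstein}
and \cite{Kashiwara}.) For the first jumping number, his result reads as follows.

\begin{thm}[{\cite[Theorem~1.3]{Mustata}}]\label{thm1}
Suppose that $f$ is not invertible. After inverting a nonzero element of $A$, we
have
$$\fpt(f_t)>\lct(f)-\frac{m_i}{p_t}$$
for all closed points $t\in\Spec(A)$ and all positive integers $i$ with
$(p_t-i)\lct(f)\in\Z$. Here $m_i$ is the largest positive
$\beta\in i\cdot\lct(f)+\Z$ such that $b_f(-\beta)=0$.
\end{thm}

The case $\lct(f)=1$ is due to Dodd \cite{Dodd}, who used a theory of gauges for
arithmetic $\cD$-modules. The purpose of this note is to give a short,
self-contained proof of Theorem~\ref{thm1} and of its version for all jumping
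numbers, Theorem~\ref{thm2} below.

Most of the difficulty in the proof in \cite{Mustata} lies in the $O(1/p_t)$
estimate, which is quoted from \cite{MZ}. That estimate is obtained by the method
of \cite{HY}, which originates in the work of Hara \cite{Hara} and of Mehta and
Srinivas \cite{MeS}. In this method one perturbs a divisor on $Y$ to make it
relatively ample, establishes a Cartier isomorphism with fractional twists, and
then kills two families of obstruction groups, by vanishing theorems of
Akizuki-Nakano and of Serre type.

Our observation is that the obstruction groups do not have to vanish. Let $E$ be
the support of $D$, and take $\pi$ to be an isomorphism where $f\neq0$. The sheaves
$R^j\pi_*\Omega_Y^q(\log E)$ with $j\geq1$ are then annihilated by some power $f^c$.
In characteristic $p$, a section of (\ref{eq_mult}) is the image under the Cartier
operator of an explicit \v{C}ech-de Rham cocycle that is divisible by
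$f^{\lfloor\alpha p\rfloor}$. We turn this cocycle into a global form in $n$
steps, giving up a factor $f^c$ at each step. Since the Cartier operator takes
$p$-th roots, the total loss in the exponent is $O(1/p)$. This is
Proposition~\ref{prop_key}, and it replaces both \cite{HY} and \cite{MZ}.

The other ideas in the proof are not new. The use of the logarithmic Cartier
operator on a resolution comes from \cite{Hara} and \cite{MeS}. The cocycle is the
one written down by Deligne and Illusie \cite{DI}; its construction is short, and
we include it. That jumps in characteristic $p$ give roots of $b_f$ modulo $p$ was
noticed by Musta\c{t}\u{a}, Takagi, and Watanabe \cite[Proposition~3.11]{MTW}, and
the use of a bound independent of $p$ to turn these into actual roots follows
\cite{Mustata}. Beyond resolution of singularities and standard facts on spreading
out, we take for granted only the existence of $b_f$ and of the Cartier operator,
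and the description and right continuity of test ideals from \cite{BMS}.

\section{A brief review of the Cartier operator}

In this section $k$ is a perfect field of characteristic $p>0$, and $X$ is a
smooth, irreducible variety over $k$, of dimension $n\geq1$, with function field
$L$. By \emph{coordinates} we mean functions $y_1,\ldots,y_n$ that define an
\'etale map to $\A^n$, and we write $dy=dy_1\wedge\dots\wedge dy_n$. The
\emph{Cartier operator} is an additive map $C\colon\Omega^n_L\to\Omega^n_L$ such that
\begin{equation}\label{eq_C}
C(g^p\eta)=g\,C(\eta),\qquad C(d\theta)=0,\qquad
C\big((y_1\cdots y_n)^{p-1}dy\big)=dy
\end{equation}
for all $g,y_1,\ldots,y_n\in L$, $\eta\in\Omega_L^n$, and $\theta\in\Omega_L^{n-1}$
(see \cite[Theorem~7.2]{Katz}).

In coordinates, a regular function has a unique expression $g=\sum_ug_u^{p^e}y^u$,
with $g_u$ regular and $u\in\{0,\ldots,p^e-1\}^n$, and (\ref{eq_C}) gives
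$C^e(g\,dy)=g_{(p^e-1,\ldots,p^e-1)}dy$. Hence $C$ preserves the regular forms on
any smooth variety with function field $L$, and $C^e(g\,\omega_X)$ is generated by
the forms $g_u\,dy$. The description of the test ideals of a nonzero $f\in\cO_X(X)$
in \cite[Proposition~2.5, Definition~2.9, and Proposition~2.22]{BMS} therefore becomes
\begin{equation}\label{eq_tau}
\tau(f^{\alpha})\,\omega_X=\sum_{e\geq1}C^e\big(f^{\lceil\alpha p^e\rceil}\omega_X\big).
\end{equation}
The $g_u$ are unaffected by a finite extension of $k$, so the same is true of the
$F$-jumping numbers. The ideal $\tau(f^{\alpha})$ decreases with $\alpha$ and is
locally constant from the right \cite[Proposition~2.14 and Corollary~2.16]{BMS}.
Thus an interval $(\alpha,\alpha']$ contains an $F$-jumping number if and only if
$\tau(f^{\alpha})\neq\tau(f^{\alpha'})$.

For $r\in\Z_{\geq0}$, we define the ideal $I_r$ by $I_r\,\omega_X=C(f^r\omega_X)$.
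The term $e=1$ of (\ref{eq_tau}) shows that $I_r\subseteq\tau(f^{r/p})$. We also
note that if $P$ is an operator in the ring generated by the regular functions and
the vector fields on $X$, and $g\in\cO_X(X)$, then
\begin{equation}\label{eq_parts}
C\big((P\bullet g)\,\omega_X\big)\subseteq C(g\,\omega_X).
\end{equation}
It suffices to check this for a vector field $v$, and then it follows by applying
$C$ to the identity $v(g)\eta=d(g\,\iota_v\eta)-g\,d(\iota_v\eta)$, valid for every
$n$-form $\eta$.

\medskip

We next recall the construction of Deligne and Illusie. Let $Y$ be a smooth variety
with function field $L$, and $E$ a reduced simple normal crossing divisor on $Y$.
Suppose that $(Y,E)$ \emph{lifts to $W_2(k)$}. This means that $Y$ lifts to a
smooth $W_2(k)$-scheme $\widetilde Y$, and that the components of $E$ lift to
divisors which are coordinate hyperplanes (or empty) in each chart of a finite
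affine cover $(\widetilde V_a)$ of $\widetilde Y$. We fix these charts and their
coordinates, order the indices, and denote by $(V_a)$ the induced cover of $Y$.

We work in the \v{C}ech-de Rham complex of rational forms for this cover. An element
of degree $m$ is a tuple $\xi=(\xi_0,\ldots,\xi_m)$, where $\xi_j$ assigns to each
$a_0<\dots<a_j$ a form $\xi_j(a_0,\ldots,a_j)\in\Omega_L^{m-j}$. On $q$-forms the
differential is $\partial=d+(-1)^q\delta$, where $\delta$ is the \v{C}ech
differential. The usual cup product makes this complex a differential graded algebra
over $L^p$.

For a divisor $G$ supported on $E$, let $K(G)$ consist of those $\xi$ for which every
$\xi_j(a_0,\ldots,a_j)$ is a section of $\Omega_Y^{\bullet}(\log E)(-G)$ on
$V_{a_0}\cap\dots\cap V_{a_j}$. This is a subcomplex, since $dg/g$ is logarithmic
when $g$ is a local equation of $G$. We say that a cocycle $\xi$ of degree $n$
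\emph{represents} $\eta\in\Omega_L^n$ if $C(\xi_0(a))=\eta$ for all $a$.

\begin{prop}[{cf.\ \cite[Theorem~2.1 and \S4.2]{DI}}]\label{prop_DI}
If $p>n$, then every $\eta\in H^0\big(Y,\omega_Y(E-G)\big)$ is represented by a
cocycle in $K(pG)$.
\end{prop}

\begin{proof}
Let $\phi_a$ be the lift of Frobenius to $\widetilde V_a$ that extends the Frobenius
of $W_2(k)$ and raises each coordinate to the $p$-th power. For a local function
$\tilde g$ lifting $g$, write $\phi_a(\tilde g)=\tilde g^p+p\,u_a(\tilde g)$, with
$u_a(\tilde g)$ a local section of $\cO_Y$, and put
$$\zeta_a(dg)=\tfrac1p\,d\phi_a(\tilde g)=g^{p-1}dg+du_a(\tilde g),\qquad
h_{aa'}(dg)=\tfrac1p(\phi_{a'}-\phi_a)(\tilde g)=u_{a'}(\tilde g)-u_a(\tilde g).$$
Both expressions depend only on $g$, are additive, and satisfy the Leibniz rule
$\Delta(g_1g_2)=g_1^p\Delta(g_2)+g_2^p\Delta(g_1)$. They thus define $p$-linear maps
$\zeta_a\colon\Omega^1_L\to\Omega^1_L$ and $h_{aa'}\colon\Omega_L^1\to L$, and we have
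$$d\circ\zeta_a=0,\qquad d\circ h_{aa'}=\zeta_{a'}-\zeta_a,\qquad
h_{aa'}+h_{a'a''}=h_{aa''}.$$
In other words, $z(\theta)=\big(\zeta_a(\theta),h_{aa'}(\theta)\big)$ is a cocycle of
degree $1$ for every $\theta\in\Omega^1_L$. The formula
$$Z(\theta_1\wedge\dots\wedge\theta_n)=\frac1{n!}\sum_{\sigma\in S_n}
{\rm sgn}(\sigma)\,z(\theta_{\sigma(1)})\cup\dots\cup z(\theta_{\sigma(n)})$$
then defines a $p$-linear map from $\Omega_L^n$ to cocycles of degree $n$. If
$\eta=g\,dy$ in the coordinates of $V_a$, then
$Z(\eta)_0(a)=g^p(y_1\cdots y_n)^{p-1}dy$. Hence $Z(\eta)$ represents $\eta$ by
(\ref{eq_C}).

It remains to show that $Z(\eta)\in K(pG)$. A local equation $\tilde x$ of a lifted
component of $E$ is, in each chart, a unit times a coordinate. Therefore
$u_a(\tilde x)=x^pw_a$ with $w_a$ regular, and
$$\zeta_a(dx/x)=dx/x+dw_a,\qquad h_{aa'}(dx/x)=w_{a'}-w_a.$$
It follows that $\zeta_a$ preserves $\Omega^1_Y(\log E)$ on $V_a$, and that $h_{aa'}$
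maps this sheaf to $\cO_Y$ on $V_a\cap V_{a'}$. Near a point of
$V_{a_0}\cap\dots\cap V_{a_j}$, write $\eta=g\,\theta_1\wedge\dots\wedge\theta_n$,
with the $\theta_l$ logarithmic and $g$ in $\cO_Y(-G)$. Then
$Z(\eta)_j(a_0,\ldots,a_j)$ is $g^p$ times a linear combination of products of the
$\zeta_a(\theta_l)$ and $h_{aa'}(\theta_l)$, with $a,a'\in\{a_0,\ldots,a_j\}$. It
therefore lies in $\Omega_Y^{n-j}(\log E)(-pG)$.
\end{proof}

\section{The proof of the estimate}

We now state the theorem for an arbitrary jumping number.

\begin{thm}[{\cite[Theorem~3.1]{Mustata}}]\label{thm2}
Let $f$ be a nonzero regular function on a smooth, irreducible complex variety $X$,
with model $(X_A,f_A)$ over $A$. Let $\lambda>0$ be a jumping number of $f$, and
suppose that $0\leq\lambda'<\lambda$ and that $\cJ(f^{\alpha})$ is constant for
$\alpha\in[\lambda',\lambda)$. After inverting a nonzero element of $A$, the following
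hold for every closed point $t\in\Spec(A)$.
\begin{enumerate}
\item[i)] The interval $(\lambda',\lambda]$ contains an $F$-jumping number of $f_t$.
\item[ii)] If $i$ is an integer with $(p_t-i)\lambda\in\Z$, then
$$m_i=\max\big\{\beta\mid b_f(-\beta)=0,\
\beta-(\lambda i+1-\lceil\lambda i\rceil)\in\Z_{\geq0}\big\}$$
exists, and every $F$-jumping number $\mu\in(\lambda',\lambda]$ of $f_t$ satisfies
$\mu>\lambda-\frac{m_i}{p_t}$.
\end{enumerate}
\end{thm}

Since $\lambda i+1-\lceil\lambda i\rceil$ is the least positive element of
$\lambda i+\Z$, the second condition on $\beta$ just says that $\beta>0$ and
$\beta\in\lambda i+\Z$. Theorem~\ref{thm1} is the case $\lambda=\lct(f)$, $\lambda'=0$.

The main step takes place in a fixed characteristic. In the following statement, the
ideals $\cJ(f^{\alpha})$ are defined by (\ref{eq_mult}) using the given morphism
$\pi$. Recall that $\pi_*\omega_Y=\omega_X$, since $X$ is smooth and $\pi$ is an
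isomorphism over the complement of a subset of codimension $\geq2$.

\begin{prop}\label{prop_key}
Let $f$ be a nonzero regular function on a smooth, irreducible variety $X$ of
dimension $n\geq 1$ over a perfect field $k$ of characteristic $p>n$. Let
$\pi\colon Y\to X$ be a projective birational morphism, with $Y$ smooth, such that
$D={\rm div}(f\circ\pi)$ has simple normal crossing support $E$ and $(Y,E)$ lifts to
$W_2(k)$. Suppose that $c\in\Z_{\geq 0}$ satisfies
\begin{equation}\label{eq_c}
f^c\cdot R^j\pi_*\Omega_Y^q(\log E)=0\quad\text{for all}\quad j\geq1,\ q\geq0,
\end{equation}
and put $N=nc+1$. Then for every $\alpha\geq0$ we have
\begin{enumerate}
\item[i)] $\tau(f^{\alpha})\subseteq\cJ(f^{\alpha})$;
\item[ii)] $\cJ(f^{\alpha})\subseteq I_r$ for all integers $r$ with
$0\leq r\leq\alpha p-N$.
\end{enumerate}
\end{prop}

\begin{proof}
The first inclusion is well known. A section of $f^{\lceil\alpha p^e\rceil}\omega_X$
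pulls back to a section of $\omega_Y(-p^e\lfloor\alpha D\rfloor)$, and $C^e$ maps this
sheaf to $\omega_Y(-\lfloor\alpha D\rfloor)$ by (\ref{eq_C}).

For ii), we may take $X$ affine. Let $G=\lfloor\alpha D\rfloor+E$, and let $\eta$ be a
global section of $\cJ(f^{\alpha})\omega_X=\pi_*\omega_Y(E-G)$. We prove the following
by descending induction on $j$, for $n\geq j\geq0$:
\begin{center}
\emph{$\eta$ is represented by a cocycle $\xi\in K\big((r+1+jc)D\big)$ with $\xi_l=0$
for $l>j$.}
\end{center}
For $j=n$ this holds by Proposition~\ref{prop_DI}, because
$pG\geq p\alpha D\geq(r+N)D$.

Suppose that we have such a $\xi$ for some $j\geq1$, and let $m=r+1+(j-1)c$. The
equation $\partial\xi=0$ gives $\delta\xi_j=0$, so $f^{-m-c}\xi_j$ defines a class in
$H^j\big(Y,\Omega_Y^{n-j}(\log E)\big)$. By (\ref{eq_c}), this class is killed by
$f^c$. Hence $\xi_j=\delta\gamma$ for a \v{C}ech $(j-1)$-cochain $\gamma$ of
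$f^m\Omega_Y^{n-j}(\log E)$. The cocycle
$$\xi'=\xi-(-1)^{n-j}\partial\gamma$$
lies in $K(mD)$ and has $\xi'_l=0$ for $l\geq j$. It still represents $\eta$, since
$\xi'_0(a)-\xi_0(a)$ is exact. This completes the induction.

For $j=0$, the forms $\xi_0(a)$ glue to a global section $\xi_0$ of
$\omega_Y(E-(r+1)D)\subseteq f^r\omega_Y$. Thus $\xi_0\in f^rH^0(X,\omega_X)$, and
$\eta=C(\xi_0)$ is a section of $I_r\,\omega_X$.
\end{proof}

We return to the setting of Theorem~\ref{thm2} and choose a convenient model. Let
$n=\dim(X)$, and fix a projective log resolution $\pi\colon Y\to X$ of $f$ that is an
isomorphism over $\{f\neq0\}$, with $D$ and $E$ as above. For $j\geq1$, the coherent
sheaves $R^j\pi_*\Omega_Y^q(\log E)$ are supported on $\{f=0\}$, so (\ref{eq_c}) holds
for some $c$. We put $N=nc+1$, denote by $M$ the denominator of $\lambda$, and consider
the finite set
$$B=\tfrac1M\Z\cap(0,N+1].$$

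It is enough to prove the theorem over a larger finitely generated ring
$A'\subseteq\C$. Indeed, by Chevalley's theorem, the image of a dense open subset $U'$
of $\Spec(A')$ contains a dense open subset $U$ of $\Spec(A)$. Every closed point of
$U$ lies below a closed point of $U'$, and the resulting finite extension of residue
fields does not change the $F$-jumping numbers. By enlarging and then localizing $A$,
we can thus arrange the following for all closed points $t$ (see
\cite[Section~2.2]{MS} for the general facts on models).

\begin{enumerate}
\item[(a)] The resolution is defined over $A$, with $X_A$ and $Y_A$ smooth over $A$ and
$E_A$ a relative simple normal crossing divisor. The fiber $X_t$ is geometrically
irreducible and $\pi_t$ is a log resolution of $f_t$, with the same multiplicities as
$\pi$. Moreover, $A$ is smooth over $\Z$. Hence $A\to k(t)$ lifts to $A\to W_2(k(t))$,
and base change gives a lift of $(Y_t,E_t)$ to $W_2(k(t))$.

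\item[(b)] Condition (\ref{eq_c}) holds for $f_t$ and $\pi_t$, with the same $c$. The
ideal $\cJ(f_t^{\alpha})$ is constant for $\alpha\in[\lambda',\lambda)$ and strictly
contains $\cJ(f_t^{\lambda})$. These assertions hold over $\C$ and involve the direct
images of only finitely many sheaves, so they pass to the fibers by generic freeness
and generic base change.

\item[(c)] We have $b_f\in A[s]$, and on each member of a finite affine cover of $X_A$
there is an identity $b_f(s)f_A^s=P(s)\bullet f_A^{s+1}$, where the coefficients of
$P(s)$ lie in the ring generated by regular functions and $A$-derivations.

\item[(d)] We have $p_t>n$ and $p_t(\lambda-\lambda')\geq N+1$. The integer $M$ and all
the nonzero numbers $b_f(-\beta)$, with $\beta\in B$, are invertible in $A$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Fix $t$, write $p=p_t$ and $J=\cJ(f_t^{\lambda'})$, and consider the ideals $I_r$
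attached to $f_t$. By (a), (b), and (d), Proposition~\ref{prop_key} applies to $f_t$.
Taking $\alpha=(\lceil\lambda p\rceil-1)/p\in[\lambda',\lambda)$ in its second
assertion, we get $J\subseteq I_r$ for $r=\lceil\lambda p\rceil-1-N\geq0$. On the other
hand, its first assertion gives
\begin{equation}\label{eq_upper}
I_r\subseteq\tau(f_t^{\lambda})\subseteq\cJ(f_t^{\lambda})\subsetneq J
\quad\text{for}\quad r\geq\lambda p.
\end{equation}
There is thus a largest integer $\nu$ with $J\subseteq I_{\nu}$, and
$\beta:=\lambda p-\nu$ belongs to $B$.

We claim that $b_f(-\beta)=0$. If not, then $b_f(-\beta)$ is invertible in $A$ by (d).
Since $\lambda\in A$, the elements $\nu$ and $-\beta$ have the same image in $k(t)$, so
$b_f(\nu)$ is nonzero in $k(t)$. Setting $s=\nu$ in (c) and using (\ref{eq_parts}), we
obtain $I_{\nu}\subseteq I_{\nu+1}$, contrary to the maximality of $\nu$. This proves
the claim. If $(p-i)\lambda\in\Z$, then $\beta$ is a positive element of
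$\lambda i+\Z$. Hence $m_i$ exists and $\beta\leq m_i$.

Finally, (d) gives $\nu/p\geq\lambda'$, so that
$$J\subseteq I_{\nu}\subseteq\tau(f_t^{\nu/p})\subseteq\tau(f_t^{\lambda'})\subseteq J.$$
All these ideals are therefore equal, while $\tau(f_t^{\lambda})\neq J$ by
(\ref{eq_upper}). We conclude that $f_t$ has an $F$-jumping number in
$(\lambda',\lambda]$, but none in $(\lambda',\nu/p]$. Each $F$-jumping number
$\mu\in(\lambda',\lambda]$ thus satisfies
\[
\mu>\frac{\nu}{p}=\lambda-\frac{\beta}{p}\geq\lambda-\frac{m_i}{p}.\qedhere
\]
\end{proof}

\begin{eg}
For the cusp $f=x^2+y^3$, take $\lambda=\lct(f)=\frac56$ and $\lambda'=0$ (compare
\cite[Example~4.3]{MTW}). In this case $\nu$ is the largest $r$ with
$f^r\notin(x^p,y^p)$, and the binomial formula gives
$\nu=\lfloor\frac{p-1}2\rfloor+\lfloor\frac{p-1}3\rfloor$. The number $\beta$ in the
proof is therefore $\frac56$ if $p\equiv1\pmod 6$, and $\frac76$ if
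$p\equiv5\pmod 6$. These account for the two nonintegral roots of
$b_f(s)=(s+\frac56)(s+1)(s+\frac76)$.
\end{eg}

\begin{rmk}
Under the hypotheses of Proposition~\ref{prop_key}, the choice
$r=\lceil\alpha p\rceil$ gives
$$\cJ\big(f^{\alpha+\frac{N+1}{p}}\big)\subseteq\tau(f^{\alpha})\subseteq\cJ(f^{\alpha})
\quad\text{for all}\quad\alpha\geq0.$$
For principal ideals on smooth varieties, the comparison theorem of \cite{HY} and the
estimate in \cite[Theorem~B(i)]{MZ} are thus consequences of the argument above.
\end{rmk}

\end{document}
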